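\documentclass[3p,square]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{{\rm d}}
\newcommand{\essinf}{\mathop{\operatorname{ess\,inf}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\T}{[0,T]}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\begin{frontmatter}

\title{Dynamic Concave Utilities via BSDEs:\\ the Maximal Domain and Sharp Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
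We determine for which unbounded endowments the dynamic concave utility of a convex core function is the value process of a backward stochastic differential equation (BSDE). In place of a growth condition, we assume only that the infimum defining the utility is attained for bounded endowments. The utility then solves the BSDE whenever its initial value is finite. We identify the largest solid space on which the infimum is attained, and prove uniqueness there. For the four types of growth considered by Fan, Hu and Tang, we compute the exact integrability thresholds, endpoints included. In particular, growth of order $\exp(|q|^2/\gamma^2)$ suffices for all endowments in $L^p$, $p>1$, if and only if $p-1-\ln p\geq\gamma^2T/2$, which answers a question of these authors. Finally, we show that uniqueness for convex quadratic BSDEs fails at the critical exponential moment, which answers a question of Delbaen, Hu and Richou, and we give a sharp integral test for the extra moment that restores it.
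\end{abstract}

\begin{keyword}
Dynamic concave utility\sep Dual representation\sep Backward stochastic differential equation\sep Attainability\sep Critical integrability.
\MSC[2010] 60H10, 60G44, 91B30
\end{keyword}

\end{frontmatter}

\section{Introduction}

A concave utility, or up to signs a convex risk measure, evaluates an endowment by its worst penalized expectation over a family of models. In a Brownian filtration, time consistent evaluations of this kind are closely tied to backward stochastic differential equations (BSDEs); see \cite{DPR,DHB,DKRT}. The link is well understood for bounded endowments. This paper is about how far it extends beyond them.

Let $T>0$, let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\p)$ with augmented filtration $(\F_t)_{t\in\T}$, and let $\F=\F_T$. Given a linear space $\acal\supset L^\infty$ of random variables, write $\acal(\F_t)$ for its $\F_t$-measurable elements. Maps $U_t:\acal\to\acal(\F_t)$, $t\in\T$, form a dynamic concave utility on $\acal$ if they preserve constants, are monotone and concave, satisfy $U_t(\xi+\eta)=U_t(\xi)+\eta$ for $\eta\in\acal(\F_t)$, and are time consistent: $U_s\circ U_t=U_s$ for $s\leq t$. We study
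\begin{equation}\label{eq:U}
U_t(\xi):=\essinf_{q\in\qcal(\xi,f)}\E_{\Q^q}\Big[\xi+\int_t^Tf(s,q_s)\,\dif s\,\Big|\,\F_t\Big],\quad t\in\T .
\end{equation}
Here $f\geq0$ is a convex core function, $\Q^q$ is the equivalent measure under which $B$ has drift $q$, and $\qcal(\xi,f)$ consists of the drifts for which $\xi$ and the penalty are $\Q^q$-integrable. The associated BSDE is
\begin{equation}\label{eq:BSDE}
Y_t=\xi-\int_t^Tg(s,Z_s)\,\dif s+\int_t^TZ_s\cdot\dif B_s,\qquad g(t,z):=\sup_{q\in\R^d}\big(z\cdot q-f(t,q)\big).
\end{equation}

For bounded $\xi$, Delbaen, Peng and Rosazza Gianin \cite{DPR} showed that \eqref{eq:U} is essentially the general form of a dynamic concave utility. For $f$ depending only on $q$, Delbaen, Hu and Bao \cite{DHB} showed that attainability of the infimum for all bounded $\xi$ amounts to at least quadratic growth of $f$, and that $U(\xi)$ then solves \eqref{eq:BSDE}. Drapeau et al.\ \cite{DKRT} represented minimal supersolutions with unbounded data by a formula of the same type, and obtained a true solution provided that the infimum is attained.

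The closest work is that of Fan, Hu and Tang \cite{FHT}, from which we take the set $\qcal(\xi,f)$. They prove that $U(\xi)$ solves \eqref{eq:BSDE} and that the infimum is attained when $\xi$ belongs to
\begin{equation}\label{eq:old}
\bigcap_{\mu>0}\exp(\mu L),\quad \bigcap_{\mu>0}\exp(\mu L^{2/\beta}),\quad \bigcup_{\mu>0}L\exp[\mu(\ln L)^{1+2\lambda}]\quad{\rm or}\quad\bigcap_{\mu>0}L\exp[\mu(\ln L)^{1/2}],
\end{equation}
according as $f$ grows at least like $|q|^2$, like $|q|^\beta$ with $\beta>2$, exponentially in $|q|^{1/\lambda}$, or is infinite outside a ball. More recently, dual representations were given on weighted $L^p$ spaces for generators with unbounded stochastic coefficients \cite{ZLHF}, and under exponential moments for quadratic generators \cite{FLRZ}.

Three questions remain. First, what is the largest space on which such a theorem holds for a given $f$? Second, what integrability does each type of growth really require? In particular, \cite[Remark 3.4(vi)]{FHT} asks for a growth condition, weaker than boundedness of the domain of $f$, that allows endowments in $L^p$. Third, what happens in the critical case where $g\leq\frac{\gamma}{2}|z|^2$ and $e^{-\gamma\xi}$ is merely integrable? There Delbaen, Hu and Richou \cite{DHR15} proved uniqueness for strongly convex $g$, and left open whether convexity is enough.

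We answer all three. Theorem \ref{thm:1} shows that $U(\xi)$ solves \eqref{eq:BSDE} as soon as $U_0(\xi)$ is finite, and identifies the largest solid space on which the infimum is attained. Theorem \ref{thm:2} enlarges each space in \eqref{eq:old}, asks only for a first moment of $\xi^+$, and gives the exact range of the parameter $\mu$ in each case. Theorem \ref{thm:3} gives a counterexample to uniqueness in the critical case, together with an integral test for uniqueness.

Several tools are borrowed. Our maximal space is the one introduced by Owari \cite{Owari} for static convex functionals, and its maximality is derived, as in his work, from the version of James' theorem in \cite{ORG}; this use of James' theorem goes back to \cite{JST}. The static theory provides an absolutely continuous optimizer, and does not address equivalence of the optimizer or the BSDE. Our verification argument follows the pattern of \cite{DHR11,FHT}, but the estimates specific to each growth are replaced by one inequality, \eqref{eq:key}, which comes from concatenating drifts. Three of the upper bounds use the test function method of \cite{FH19,FHT23}. The matching lower bounds for exponential core functions come from a drift that is raised in many stages.

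Section 2 fixes notation and quotes the results we use. Section 3 states the theorems and illustrates them. Sections 4, 5 and 6 contain their proofs.

\section{Preliminaries}

We denote by $\Sigma_T$ the set of stopping times with values in $\T$. A process $X$ is of class (D) under a probability if $\{X_\tau:\tau\in\Sigma_T\}$ is uniformly integrable under it; the default is $\p$. We set $\inf\emptyset=+\infty$, write $W$ for the first coordinate of $B$ and $e_1$ for the first basis vector, and let $C$ be a constant that may change from line to line. A linear space $\acal$ of random variables is solid if $\xi\in\acal$ and $|\eta|\leq|\xi|$ imply $\eta\in\acal$. For $\mu,\theta>0$, the classes $\exp(\mu L^\theta)$ and $L\exp[\mu(\ln L)^\theta]$ are defined by $\E[\Psi(|\eta|)]<+\infty$, where respectively
\begin{equation}\label{eq:Psi}
\Psi(x)=\exp(\mu x^\theta)-1\quad{\rm and}\quad\Psi(x)=x\exp\big(\mu(\ln(1+x))^\theta\big).
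\end{equation}
For $\theta=1$ the second class is $L^{1+\mu}$.

A core function is a map $f:\Omega\times\T\times\R^d\to[0,+\infty]$ that is measurable for the product of the progressive and Borel $\sigma$-fields, and is lower semi-continuous and convex in $q$. Its conjugate $g$ may take the value $+\infty$. A solution of \eqref{eq:BSDE} is a progressively measurable pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and $\int_0^T(|Z_t|^2+|g(t,Z_t)|)\,\dif t<+\infty$ a.s.

Let $\pcal$ be the set of progressively measurable $\R^d$-valued $q$ with $\int_0^T|q_s|^2\dif s<+\infty$ a.s. For $q\in\pcal$ put
$$
L^q_t:=\exp\Big(\int_0^tq_s\cdot\dif B_s-\frac12\int_0^t|q_s|^2\dif s\Big),\quad B^q_t:=B_t-\int_0^tq_s\,\dif s,\quad A^q_t:=\int_0^tf(s,q_s)\,\dif s .
$$
If $L^q$ is a martingale, $\E^q$ denotes expectation under $\dif\Q^q:=L^q_T\,\dif\p$. Recall that every $\Q^q$-martingale is then a constant plus a stochastic integral with respect to $B^q$. Define
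$$
\qcal(\xi,f):=\big\{q\in\pcal:\ L^q\text{ is a martingale and }\E^q[|\xi|+A^q_T]<+\infty\big\},\qquad\qcal_f:=\qcal(0,f).
$$
For $q\in\qcal_f$ let $\pi(q):=\E^q[A^q_T]$. For $q\in\qcal(\xi,f)$ let $J^q$ be the continuous version of $\E^q[\xi+A^q_T-A^q_t|\F_t]$, so that $U_t(\xi)=\essinf_qJ^q_t$.

For $\sigma\in\Sigma_T$ we write $q\otimes_\sigma q':=q\one_{[0,\sigma]}+q'\one_{(\sigma,T]}$. If $L^q_{\cdot\wedge\sigma}$ and $L^{q'}$ are martingales, then so is the exponential of $q\otimes_\sigma q'$, and its terminal value is $L^q_\sigma L^{q'}_T/L^{q'}_\sigma$. The same holds when $q'$ is chosen from a finite list in an $\F_\sigma$-measurable way.

\begin{pro}\label{pro:known}
The following results are known.
\begin{itemize}
\item[(i)] {\rm(Kobylanski \cite{Kob})} If $g$ is continuous in $z$, $|g(t,z)|\leq C(1+|z|^2)$ and $\xi\in L^\infty$, then \eqref{eq:BSDE} has a solution with $Y$ bounded.
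\item[(ii)] {\rm(Orihuela and Ruiz Gal\'an \cite{ORG})} Let $E$ be a real Banach space and let $\alpha:E\to\R\cup\{+\infty\}$ be proper, with $\alpha(x)/\|x\|\to+\infty$ as $\|x\|\to\infty$. If $x^*-\alpha$ attains its supremum for every $x^*\in E^*$, then every sublevel set of $\alpha$ is relatively weakly compact.
\item[(iii)] {\rm(Measurable selection, \cite[Chapter 14]{RW})} Up to a $\dif\p\times\dif t$-null set, $g$ is jointly measurable. Let $Z,q'$ be progressively measurable with $f(t,q'_t)<+\infty$, and let $0<N\leq+\infty$. If $q\mapsto q\cdot Z_t-f(t,q)$ has a maximizer on $\{|q-q'_t|\leq N\}$ almost everywhere, as it does for finite $N$, then a progressively measurable maximizer exists.
\end{itemize}
\end{pro}

\section{Main results}

\subsection{Statement of the main results}

We use two basic assumptions on the core function.
\begin{itemize}
\item[(A0)] There is $\bar q\in\qcal_f$ with $f(t,\bar q_t)=0$, $\dif\p\times\dif t$-a.e.
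\item[(AB)] For every $\xi\in L^\infty$, the infimum defining $U_0(\xi)$ is attained.
\end{itemize}
Both are necessary if $U$ is to preserve constants and be attained on some space containing $L^\infty$. For a random variable $\eta\geq0$ define
$$
\rho(\eta):=\sup_{q\in\qcal_f}\big(\E^q[\eta]-\pi(q)\big)\in[0,+\infty].
$$
Under (A0), $\rho$ is monotone and convex, $\rho(0)=0$, and $\rho(\eta+n)=\rho(\eta)+n$ for constants $n\geq 0$. Hence
$$
\hcal_f:=\Big\{\xi:\ \lim_{n\to\infty}\rho\big(p(|\xi|-n)^+\big)=0\ \text{ for every }p>0\Big\}
$$
is a solid linear space containing $L^\infty$. Uniqueness will hold among the solutions with the following two properties.
\begin{itemize}
\item[(S1)] For some $p>1$, $\ \lim_{n\to\infty}\sup_{\tau\in\Sigma_T}\rho\big(p(Y_\tau^--n)^+\big)=0$.
\item[(S2)] $Y^+$ is of class (D) under $\Q^q$ for every $q\in\qcal(\xi,f)$.
\end{itemize}
Both hold, for instance, if $\sup_t|Y_t|\in\hcal_f$.

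\begin{thm}\label{thm:1}
Let $f$ satisfy (A0) and (AB).
\begin{itemize}
\item[(i)] BSDE \eqref{eq:BSDE} has a solution $(Y,Z)$ with $Y_t=U_t(\xi)$ for all $t\in\T$ if and only if $U_0(\xi)$ is finite.
\item[(ii)] Suppose that $\qcal(\xi,f)\neq\emptyset$ and that
\begin{equation}\label{eq:tail}
\lim_{n\to\infty}\rho\big(p(\xi^--n)^+\big)=0\quad\text{for some }p>1.
\end{equation}
Then $U_0(\xi)$ is finite, and the solution in (i) is the unique solution satisfying (S1) and (S2). There exists $q\in\pcal$ with $q_t\in\partial g(t,Z_t)$, $\dif\p\times\dif t$-a.e. Every such $q$ belongs to $\qcal(\xi,f)$ and attains the infimum in \eqref{eq:U} for all $t$, and $U_0(\xi)$ has no other minimizer.
\item[(iii)] For every $\xi\in\hcal_f$ we have $\qcal(\xi,f)=\qcal_f$, and (ii) applies. The family $\{U_t,\ t\in\T\}$ is a dynamic concave utility on $\hcal_f$.
\item[(iv)] Conversely, let $\acal\supset L^\infty$ be a solid linear space such that, for every $\xi\in\acal$, $\bar q\in\qcal(\xi,f)$ and the infimum defining $U_0(\xi)$ is attained. Then $\acal\subset\hcal_f$.
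\end{itemize}
\end{thm}

Next we make \eqref{eq:tail} explicit. Let $\gamma,\lambda,c>0$, $\beta>2$ and $h\geq0$ be constants, and consider the following conditions, each required $\dif\p\times\dif t$-a.e.\ for all $q$.
\begin{itemize}
\item[(F1)] $f(t,q)\geq\frac1{2\gamma}|q|^2-h$.
\item[(F2)] $f(t,q)\geq c|q|^\beta-h$.
\item[(F3)] $f(t,q)\geq c\exp\big((|q|/\gamma)^{1/\lambda}\big)-h$.
\item[(F4)] $f(t,q)=+\infty$ if $|q|>\gamma$.
\end{itemize}
After renaming constants, they contain the assumptions (A1)--(A4) of \cite{FHT}. For instance, (A3) there is (F3) with $h=c$ and with $2^{-\lambda}\gamma$ in place of $\gamma$.

\begin{table}[ht]
\centering
\caption{Exact integrability thresholds}\label{tab}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Case & Condition on $f$ & Class for $\xi^-$ & Range of $\mu>0$\\ \hline
(a) & (F1) & $\exp(\mu L)$ & $\mu>\gamma$\\ \hline
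(b) & (F2) & $\exp(\mu L^{2/\beta})$ & $\mu>\frac T2(cT)^{-2/\beta}$\\ \hline
(c) & (F3), $\lambda>\frac12$ & $L\exp[\mu(\ln L)^{2\lambda}]$ & $\mu>\gamma^2T/2$\\ \hline
(d) & (F3), $\lambda=\frac12$ & $L^{1+\mu}$ & $\mu-\ln(1+\mu)\geq\gamma^2T/2$\\ \hline
(e) & (F3), $\lambda<\frac12$ & $L\exp[\mu(\ln L)^{\lambda+1/2}]$ & $\mu>\gamma\sqrt{2T/(1+2\lambda)}$\\ \hline
(f) & (F4) & $L\exp[\mu(\ln L)^{1/2}]$ & $\mu\geq\gamma\sqrt{2T}$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:2}
Consider any case of Table \ref{tab}.
\begin{itemize}
\item[(i)] Let $f$ satisfy (A0) and the listed condition. Then (AB) holds. If $\xi^-$ belongs to the listed class for some $\mu$ in the listed range and $\E^{\bar q}[\xi^+]<+\infty$, then $\bar q\in\qcal(\xi,f)$ and \eqref{eq:tail} holds, so all conclusions of Theorem \ref{thm:1}(ii) are valid. In cases (c)--(f), the class is contained in $\hcal_f$.
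\item[(ii)] Let $\mu>0$ lie outside the listed range. Then there are a core function $f=f(q)$ with $f(0)=0$, satisfying the listed condition for some $h$, and an endowment $\xi\leq0$ in the listed class, with the following property. In case (a), the infimum defining $U_0(\xi)$ is not attained. In cases (b)--(f), $U_0(\xi)=-\infty$ and \eqref{eq:BSDE} has no solution with $Y^+$ of class (D). The constants $\gamma,\lambda,\beta,c$ can be prescribed, except that $c$ is taken small at the endpoint $\mu=\gamma^2T/2$ of case (c).
\end{itemize}
\end{thm}

The last theorem concerns the endpoint of case (a). Multiplying $f,\xi,Y,Z$ by $\gamma$ reduces it to $\gamma=1$. Both counterexamples use the convex generator
\begin{equation}\label{eq:g0}
g(z):=\sup_{k=0,1,2,\dots}\Big(2^kz_1-\frac{4^k}2\Big)^+,\qquad 0\leq g(z)\leq\frac12|z|^2,
\end{equation}
whose conjugate $f$ satisfies $f(0)=0$ and (F1) with $\gamma=1$, $h=0$.

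\begin{thm}\label{thm:3}
Let $\gamma=1$, and let $\psi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\psi(0)=0$.
\begin{itemize}
\item[(i)] For the generator \eqref{eq:g0} and any $d\geq1$, there is $\xi\leq1$ with $\E[e^{-\xi}]=1$ for which \eqref{eq:BSDE} has two different solutions such that $Y$ and $e^{-Y}$ are of class (D).
\item[(ii)] Suppose that $\int_1^\infty\psi(x)x^{-2}\dif x=+\infty$ and that $f$ satisfies (A0) and (F1). If $(Y,Z)$ solves \eqref{eq:BSDE} and
\begin{equation}\label{eq:dini}
Y\text{ is bounded above and }\ \sup_{\tau\in\Sigma_T}\E\big[\exp\big(Y_\tau^-+\psi(Y^-_\tau)\big)\big]<+\infty,
\end{equation}
then $Y=U(\xi)$. In particular, there is at most one such solution.
\item[(iii)] Suppose that $\int_1^\infty\psi(x)x^{-2}\dif x<+\infty$ and $d\geq2$. Then for the generator \eqref{eq:g0} and some $\xi$, there are two different solutions satisfying \eqref{eq:dini}.
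\end{itemize}
\end{thm}

\subsection{Examples and remarks}

\begin{ex}
The first two core functions below are taken from \cite[Example 3.3]{FHT}.
\begin{itemize}
\item[(i)] For $f(q)=\frac14|q|^4$, it suffices that $\xi^+\in L^1$ and $\xi^-\in\exp(\mu L^{1/2})$ for one $\mu>\sqrt T$.
\item[(ii)] For $f(q)=e^{|q|}-1$, it suffices that $\xi^+\in L^1$ and $\xi^-\in L\exp[\mu(\ln L)^2]$ for one $\mu>T/2$, whereas \eqref{eq:old} has the exponent $3$. The short call $\xi=-(e^{\sigma W_T}-1)^+$, $\sigma>0$, lies in no class $L\exp[\mu(\ln L)^3]$. It is covered by Theorem \ref{thm:2} when $\sigma T<1$. When $\sigma T>1$, large constant drifts give $U_0(\xi)=-\infty$.
\item[(iii)] For $f(q)=\exp(|q|^2/\gamma^2)-1$ and $p>1$, Theorem \ref{thm:2} and its proof show that $L^p\subset\hcal_f$ if and only if $p-1-\ln p\geq\gamma^2T/2$. For $L^2$ this reads $\gamma^2T\leq2(1-\ln2)$.
\item[(iv)] Let $L^{\bar q}$ be a martingale, and let $f(t,q)$ be $0$ for $q=\bar q_t$ and $+\infty$ elsewhere. Then (A0) and (AB) hold and $\hcal_f=L^1(\Q^{\bar q})$. None of (F1)--(F4) holds if $\bar q$ is unbounded.
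\end{itemize}
\end{ex}

\begin{rmk}\label{rmk:1}
We compare the theorems with earlier results.
\begin{itemize}
\item[(i)] Each space in \eqref{eq:old} is strictly contained in the corresponding classes of Table \ref{tab}. Sufficiency in case (a) is essentially in \cite{DHR11}, where $\xi^+$ has an exponential moment. Solvability of the BSDE in the scales of cases (b)--(e), for $\mu$ above some threshold, is due to \cite{FH21,FHT23}; see also the survey \cite{FHTsurvey}. For the BSDE, the threshold of case (f) is due to \cite{HT,BHT,FH19}. To our knowledge, the representation and attainability on the full ranges of (b)--(f), the endpoint of (d), and the sharpness of (b)--(e) are new.
\item[(ii)] Cases (d) and (e) answer the question of \cite{FHT} on $L^p$. In case (e) every $L^p$ with $p>1$ lies in $\hcal_f$, and $U$ is a dynamic concave utility on $\bigcup_{p>1}L^p$; see the end of Section \ref{sec:suff}.
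\item[(iii)] One cannot ask in addition that $U_t$ preserve a fixed $L^p$, $p>1$. Let $f=f(q)$ with $f(0)=0$ be finite at points $q_n$ with $|q_n|\to\infty$, and let $0<t<T$. Along a subsequence, the events $G_n:=\{q_n\cdot(B_T-B_t)\geq|q_n|^2(T-t)\}$ satisfy $\p(G_n)\leq2^{-n}$. Take $x_n\geq 2^n\vee4Tf(q_n)$ and disjoint $E_n\in\F_t$ with $\p(E_n)=x_n^{-p}$. Then $\xi:=-\sum_nx_n\one_{E_n\cap G_n}\in L^p$. The constant drift $q_n$ gives $U_t(\xi)\leq-x_n/4$ on $E_n$, so $U_t(\xi)\notin L^p$.
\item[(iv)] The data in Theorem \ref{thm:3}(i) satisfy Assumption A of \cite{DHR15}, and both solutions lie in the class considered there. Thus strong convexity cannot simply be dropped from the uniqueness theorem of that paper.
\end{itemize}
\end{rmk}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Three auxiliary propositions}

Throughout this section (A0) is in force. Let $(Y,Z)$ solve \eqref{eq:BSDE} and let $q\in\pcal$. The process
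$$
\delta^q_t:=g(t,Z_t)+f(t,q_t)-q_t\cdot Z_t
$$
is nonnegative, and it vanishes exactly where $q_t\in\partial g(t,Z_t)$. If $A^q_T<+\infty$, which is automatic when $\delta^q=0$, then
\begin{equation}\label{eq:basic}
Y_t+A^q_t=Y_0+\int_0^t\delta^q_s\,\dif s-\int_0^tZ_s\cdot\dif B^q_s .
\end{equation}
Localizing the stochastic integral gives two consequences. First, if $q\in\qcal(\xi,f)$ and $Y$ is of class (D) under $\Q^q$, then
\begin{equation}\label{eq:gap}
J^q_t=Y_t+\E^q\Big[\int_t^T\delta^q_s\,\dif s\,\Big|\,\F_t\Big].
\end{equation}
Second, if $Y$ is bounded above and $q\in\qcal_f$, then $Y+A^q$ is a $\Q^q$-submartingale by Fatou's lemma. In particular,
\begin{equation}\label{eq:super}
Y\leq0\quad\Longrightarrow\quad Y_t\leq U_t(\xi)\ \text{ and }\ \rho(-Y_\tau)\leq-Y_0\quad\text{for all }t\in\T,\ \tau\in\Sigma_T .
\end{equation}

\begin{pro}\label{pro:paste}
Concatenation of drifts yields the following.
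\begin{itemize}
\item[(i)] Let $q^1,\dots,q^N\in\qcal(\xi,f)$ and $I:=\min_nJ^{q^n}$. Let $q\in\qcal_f$ and $\tau\in\Sigma_T$ be such that $I_{\cdot\wedge\tau}$ is of class (D) under $\Q^q$. Then for every $t\in\T$,
$$
U_t(\xi)\leq\E^q[I_\tau+A^q_\tau-A^q_t\,|\,\F_t]\quad\text{on }\{t\leq\tau\}.
$$
\item[(ii)] If $\eta\geq0$ and $\E^{\bar q}[\eta]<+\infty$, then $U_0(-\eta)=-\rho(\eta)$.
\item[(iii)] For every $q\in\qcal_f$ there are numbers $\eps_m(q)$, tending to $0$ as $m\to\infty$, such that
\begin{equation}\label{eq:key}
\E^q[\eta]\leq m\rho(\eta)+\eps_m(q)\quad\text{for all }\eta\geq0\text{ and }m>1.
\end{equation}
\end{itemize}
\end{pro}

\begin{proof}
(i) Let $G^n$ be defined like $J^{q^n}$ with $|\xi|$ in place of $\xi$. For $m>\max_nG^n_0$ put $\sigma_m:=\tau\wedge\inf\{s:\max_nG^n_s\geq m\}$. Let $\nu$ be the first index with $J^{q^\nu}_{\sigma_m}=I_{\sigma_m}$, and let $\hat q:=q\otimes_{\sigma_m}q^\nu$. Then $\E^{\hat q}[|\xi|+A^{\hat q}_T]\leq\pi(q)+m$, so $\hat q\in\qcal(\xi,f)$. On $\{t\leq\sigma_m\}$,
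$$
U_t(\xi)\leq J^{\hat q}_t=\E^q[I_{\sigma_m}+A^q_{\sigma_m}-A^q_t\,|\,\F_t].
$$
Almost surely $\sigma_m=\tau$ for large $m$, and the class (D) property lets us pass to the limit.

(ii) Clearly $-U_0(-\eta)\leq\rho(\eta)$. Given $q\in\qcal_f$, put $\sigma_m:=T\wedge\inf\{s:\E^{\bar q}[\eta|\F_s]\geq m\}$ and $\hat q:=q\otimes_{\sigma_m}\bar q$. Then $\hat q\in\qcal(-\eta,f)$ and $\E^{\hat q}[\eta]-\pi(\hat q)\geq\E^q[\eta\one_{\{\sigma_m=T\}}]-\pi(q)$. Let $m\to\infty$.

(iii) Put $\sigma_m:=T\wedge\inf\{s:L^q_s\geq mL^{\bar q}_s\}$ and $\hat q:=\bar q\otimes_{\sigma_m}q$. Then $L^q_T\leq mL^{\hat q}_T$, with equality on $\{\sigma_m<T\}$. Hence $m\pi(\hat q)=\E^q[A^q_T-A^q_{\sigma_m}]=:\eps_m(q)$, which tends to $0$ by dominated convergence. Finally $\E^q[\eta]\leq m\E^{\hat q}[\eta]\leq m\rho(\eta)+m\pi(\hat q)$.
\end{proof}

\begin{pro}\label{pro:james}
Let $\zeta\geq1$ satisfy $\rho(p\zeta)<+\infty$ for all $p>0$, and suppose that the infimum defining $U_0(\eta\zeta)$ is attained for every $\eta\in L^\infty$. Then $\{\zeta L^q_T:q\in\qcal_f,\ \pi(q)\leq K\}$ is uniformly integrable for every $K$. Under (AB), this applies to $\zeta=1$.
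\end{pro}

\begin{proof}
We have $\qcal(\eta\zeta,f)=\qcal_f$ for bounded $\eta$. Since $L^q_T$ determines $q$, we may define $\alpha$ on $L^1$ by $\alpha(\zeta L^q_T):=\pi(q)$ for $q\in\qcal_f$, and $\alpha:=+\infty$ elsewhere. Then $\alpha(x)\geq p\|x\|_1-\rho(p\zeta)$ for all $p>0$. By assumption, $x\mapsto\E[\eta x]-\alpha(x)$ attains its supremum for each $\eta\in L^\infty$. Apply Proposition \ref{pro:known}(ii) and the Dunford--Pettis theorem.
\end{proof}

The next statement is a form of the martingale optimality principle; compare \cite{DHB,DKRT}.

\begin{pro}\label{pro:bdd}
Under (AB), for every $\xi\in L^\infty$ BSDE \eqref{eq:BSDE} has a solution with $Y=U(\xi)$, and $|Y|\leq\|\xi\|_\infty$.
\end{pro}

\begin{proof}
Let $q^*$ attain $U_0(\xi)$ and put $Y:=J^{q^*}$. For $q'\in\qcal_f$ we have $-\|\xi\|_\infty\leq Y\wedge J^{q'}\leq Y$, so Proposition \ref{pro:paste}(i) gives, for each $s$,
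$$
\E^{q^*}[Y_s+A^{q^*}_s]=U_0(\xi)\leq\E^{q^*}[Y_s\wedge J^{q'}_s+A^{q^*}_s].
$$
Thus $Y_s\leq J^{q'}_s$. Hence $Y=U(\xi)$, and the choice $q'=\bar q$ gives the bound on $Y$. Representing the $\Q^{q^*}$-martingale $Y+A^{q^*}$, we find $Z\in\pcal$ with
$$
\dif Y_t=u_t\,\dif t-Z_t\cdot\dif B_t,\qquad u_t:=q^*_t\cdot Z_t-f(t,q^*_t).
$$
Let $q_t$ maximize $q\cdot Z_t-f(t,q)$ over $|q-q^*_t|\leq N$, and let $u^N_t\geq u_t$ be the maximum. Then $q\in\pcal$ and $f(t,q_t)\leq f(t,q^*_t)+N|Z_t|$. Define
\begin{equation}\label{eq:loc}
\sigma_k:=T\wedge\inf\Big\{t:A^q_t+\int_0^t(|q_s|^2+|Z_s|^2)\,\dif s\geq k\Big\},\qquad q^{(k)}:=q\otimes_{\sigma_k}\bar q\in\qcal_f .
\end{equation}
By Proposition \ref{pro:paste}(i) with $I=Y$,
$$
Y_0\leq\E^{q^{(k)}}[Y_{\sigma_k}+A^q_{\sigma_k}]=Y_0+\E^{q^{(k)}}\Big[\int_0^{\sigma_k}(u_s-u^N_s)\,\dif s\Big].
$$
So $u=u^N$ a.e. Letting $N\to\infty$ gives $u_t=g(t,Z_t)$ a.e.
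\end{proof}

\subsection{Proof of Assertion (i)}

Necessity is trivial, so let $U_0(\xi)$ be finite. Fix a countable dense set $\mathbb D\subset\T$ containing $0$. Choose $q^1,q^2,\ldots\in\qcal(\xi,f)$ such that, with $I^N:=\min_{n\leq N}J^{q^n}$ and $I:=\inf_NI^N$, we have $I_t=U_t(\xi)$ for all $t\in\mathbb D$.

We first show that $I$ has bounded paths. Apply Proposition \ref{pro:paste}(i) to $I^N$ with $q=q^1$, $t=0$ and $\tau=T\wedge\inf\{s:I^1_s-I^N_s>k\}$. Since $I^1+A^{q^1}$ is a $\Q^{q^1}$-martingale,
$$
k\,\Q^{q^1}\Big(\sup_s(I^1_s-I^N_s)>k\Big)\leq\E^{q^1}[I^1_\tau-I^N_\tau]\leq I^1_0-U_0(\xi).
$$
Letting $N\to\infty$ and then $k\to\infty$ shows that $\sup_s(I^1_s-I_s)<+\infty$ a.s. Therefore the stopping times
$$
\tau_k:=T\wedge\inf_N\,\inf\{s:|I^1_s|+I^1_s-I^N_s>k\}
$$
increase, and almost surely equal $T$ for large $k$. For $k>|I^1_0|+I^1_0-U_0(\xi)$, continuity gives $|I^N|\leq k$ on $[0,\tau_k]$ for all $N$.

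Let $(Y^k,Z^k)$ be the solution given by Proposition \ref{pro:bdd} for the bounded endowment $I_{\tau_k}$. This endowment is $\F_{\tau_k}$-measurable, and one may switch to $\bar q$ after $\tau_k$. Hence
$$
Y^k_t=\essinf_{q\in\qcal_f}\E^q[I_{\tau_k}+A^q_{\tau_k}-A^q_t\,|\,\F_t]\quad\text{on }\{t\leq\tau_k\}.
$$
Taking $q=q^n$ and using $I_{\tau_k}\leq J^{q^n}_{\tau_k}$, we get $Y^k_t\leq J^{q^n}_t$ on this event. Proposition \ref{pro:paste}(i), with $N\to\infty$, gives $U_t(\xi)\leq Y^k_t$ there. So for every $t$,
$$
U_t(\xi)\leq Y^k_t\leq I_t\quad\text{on }\{t\leq\tau_k\},
$$
with equalities when $t\in\mathbb D$. By continuity $Y^{k+1}=Y^k$ on $[0,\tau_k]$, and then $Z^{k+1}=Z^k$ a.e.\ on this interval. These pairs therefore define a solution $(Y,Z)$ with $Y_T=I_T=\xi$ and $U_t(\xi)\leq Y_t$ for all $t$. For $q\in\qcal(\xi,f)$, the inequality $Y\leq J^q$ holds on $\mathbb D$, hence on $\T$. Thus $Y=U(\xi)$.\qed

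\subsection{Proof of Assertion (ii)}\label{sec:ii}

{\bf Step 1.} {\it The utility satisfies (S1) and (S2).} Put $\eta_n:=p(\xi^--n)^+$, with $n$ so large that $\rho(\eta_n)<+\infty$. Then $\qcal(-\eta_n,f)=\qcal_f$. By Assertion (i), $U(-\eta_n)\leq0$ is the value process of a solution, with initial value $-\rho(\eta_n)$. Since $p(\xi+n)\geq-\eta_n$ and $pf\geq f$, we have $p(J^q_t+n)\geq U_t(-\eta_n)$ for every $q\in\qcal(\xi,f)$. Hence $U_0(\xi)$ is finite, and $Y=U(\xi)$ satisfies $p(Y^--n)^+\leq-U(-\eta_n)$. By \eqref{eq:super},
\begin{equation}\label{eq:S1}
\sup_{\tau\in\Sigma_T}\rho\big(p(Y^-_\tau-n)^+\big)\leq\rho\big(p(\xi^--n)^+\big).
\end{equation}
This gives (S1), and (S2) follows from $Y\leq J^q$.

{\bf Step 2.} {\it For any solution $(Y,Z)$, with any terminal value, there is $q\in\pcal$ with $\delta^q=0$.} Fix $k$ and let
$$
\tau=\tau_k:=T\wedge\inf\Big\{t:|Y_t-Y_0|+\int_0^t\big(|Z_s|^2+|g(s,Z_s)|+|\bar q_s|^2\big)\dif s\geq k\Big\}.
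$$
On $[0,\tau]$ let $q^N_t$ maximize $q\cdot Z_t-f(t,q)$ over $|q-\bar q_t|\leq N$, and let $q^N=\bar q$ afterwards. Then $f(t,q^N_t)\leq N|Z_t|$, so $q^N\in\qcal_f$. On $[0,\tau]$ we have $\delta^{\bar q}\geq\delta^{q^N}\downarrow0$ a.e. Hence $\Delta_N:=\int_0^\tau\delta^{q^N}_s\dif s$ is at most $k$ and tends to $0$ a.s. By \eqref{eq:basic},
$$
\E^{q^N}[Y_\tau]+\pi(q^N)=Y_0+\E^{q^N}[\Delta_N].
$$
In particular $\pi(q^N)\leq2k$, so the densities $L^{q^N}_T$ are uniformly integrable by Proposition \ref{pro:james}. Thus $\E^{q^N}[\Delta_N]\to0$, and $U_0(Y_\tau)\leq Y_0$. By (AB), $U_0(Y_\tau)$ has a minimizer $\tilde q^k$, and
$$
Y_0\geq\E^{\tilde q^k}[Y_\tau+A^{\tilde q^k}_\tau]=Y_0+\E^{\tilde q^k}\Big[\int_0^\tau\delta^{\tilde q^k}_s\dif s\Big].
$$
So $\delta^{\tilde q^k}=0$ on $[0,\tau_k]$. Take $q:=\tilde q^k$ on $(\tau_{k-1},\tau_k]$, with $\tau_0=0$. It belongs to $\pcal$ because almost surely $\tau_k=T$ for large $k$.

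{\bf Step 3.} {\it If a solution satisfies (S1), then every $q\in\pcal$ with $\delta^q=0$ belongs to $\qcal(\xi,f)$.} By (S1), $K:=\sup_\tau\rho(pY^-_\tau)$ is finite. With $\sigma_k$ and $q^{(k)}$ as in \eqref{eq:loc}, identity \eqref{eq:basic} and the definition of $\rho$ give
$$
Y_0=\E^{q^{(k)}}[Y_{\sigma_k}]+\pi(q^{(k)}),\qquad\E^{q^{(k)}}[Y^-_{\sigma_k}]\leq\frac{K+\pi(q^{(k)})}p .
$$
Therefore $\E^{q^{(k)}}[Y^+_{\sigma_k}]+(1-1/p)\pi(q^{(k)})\leq Y_0+K/p$, and it follows that
$$
\sup_k\E\big[L^{q^{(k)}}_T(|Y_{\sigma_k}|+A^q_{\sigma_k})\big]<+\infty .
$$
By Proposition \ref{pro:james} the densities $L^{q^{(k)}}_T$ are uniformly integrable. They converge a.s.\ to $L^q_T$, so $L^q$ is a martingale. Fatou's lemma gives $\E^q[|\xi|+A^q_T]<+\infty$.

{\bf Step 4.} {\it Conclusion.} Let $(Y,Z)$ be any solution satisfying (S1) and (S2), and let $q\in\qcal(\xi,f)$. By \eqref{eq:key} and (S1),
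$$
\limsup_{n\to\infty}\sup_{\tau\in\Sigma_T}\E^q[(Y^-_\tau-n)^+]\leq\eps_m(q)\quad\text{for every }m>1.
$$
So $Y^-$ is of class (D) under $\Q^q$, and by (S2) so is $Y$. Hence \eqref{eq:gap} holds for all $q\in\qcal(\xi,f)$. Together with Steps 2 and 3, it shows that $Y=U(\xi)$ and identifies the minimizers as the processes with $\delta^q=0$. Finally, $Y$ determines $Z$.\qed

\subsection{Proof of Assertions (iii) and (iv)}

Let $\xi\in\hcal_f$. Then $\rho(|\xi|)<+\infty$, so $\qcal(\xi,f)=\qcal_f$, and (ii) applies with every $p>1$. By \eqref{eq:S1}, $U_t(\xi)^-\in\hcal_f$. Since $U_t(\xi)\leq\E^{\bar q}[\xi|\F_t]\leq-U_t(-\xi)$, also $U_t(\xi)^+\in\hcal_f$. Thus $U_t$ maps $\hcal_f$ into $\hcal_f(\F_t)$. The admissible set does not depend on $\xi\in\hcal_f$, so all axioms but time consistency follow directly from \eqref{eq:U} and (A0). Since $g(s,0)=0$, the pair $(Y_{\cdot\wedge t},Z\one_{[0,t]})$ solves \eqref{eq:BSDE} with terminal value $U_t(\xi)$, and it satisfies (S1) and (S2). Uniqueness gives $U_s(U_t(\xi))=U_s(\xi)$ for $s\leq t$. This proves (iii).

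For (iv), let $\xi\in\acal$ and $\zeta:=1+|\xi|$. By solidity $\eta\zeta\in\acal$ for all $\eta\in L^\infty$. An attained infimum is finite, so Proposition \ref{pro:paste}(ii) gives $\rho(p\zeta)<+\infty$ for all $p>0$. Thus Proposition \ref{pro:james} applies. Fix $p$ and put $K:=\rho(2p\zeta)$. If $\pi(q)>K$, then $p\E^q[\zeta]-\pi(q)\leq\frac12(K-\pi(q))<0$. Hence
$$
\rho\big(p(|\xi|-n)^+\big)\leq p\sup_{\pi(q)\leq K}\E\big[\zeta L^q_T\one_{\{\zeta>n\}}\big]\longrightarrow0,
$$
and $\xi\in\hcal_f$.\qed

\section{Proof of Theorem \ref{thm:2}}

In each case, $\mu_0$ denotes the lower endpoint of the range in Table \ref{tab}.

\subsection{Proof of Assertion (i)}\label{sec:suff}

{\bf Assumption (AB).} Each of (F1)--(F4) implies $f(t,q)\geq\kappa|q|^2-C$ for some $\kappa>0$. So $\bar q$ is bounded and $\bar q_t\cdot z\leq g(t,z)\leq C(1+|z|^2)$. For $\xi\in L^\infty$, Proposition \ref{pro:known} provides a solution with $Y$ bounded and a progressively measurable $q$ with $\delta^q=0$. From $\kappa|q_t|^2-C\leq f(t,q_t)\leq(q_t-\bar q_t)\cdot Z_t$ we get $|q|\leq C(1+|Z|)$, so $q\in\pcal$. With $q^{(k)}$ as in \eqref{eq:loc}, identity \eqref{eq:basic} gives $\pi(q^{(k)})\leq2\|Y\|_\infty$. The entropies
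$$
\E\big[L^{q^{(k)}}_T\ln L^{q^{(k)}}_T\big]=\frac12\E^{q^{(k)}}\Big[\int_0^T|q^{(k)}_s|^2\dif s\Big]
$$
are therefore bounded. By the de la Vall\'ee-Poussin theorem and Fatou's lemma, $q\in\qcal_f$. By \eqref{eq:gap}, $q$ is a minimizer.

It remains to prove \eqref{eq:tail}, and to do so for every $p$ in cases (c)--(f). Indeed, \eqref{eq:tail} implies $\E^{\bar q}[\xi^-]<+\infty$, hence $\bar q\in\qcal(\xi,f)$. Write $\eta_n:=(\xi^--n)^+$.

{\bf Cases (a)--(c).} Let $q\in\qcal_f$ and $V:=\frac12\int_0^T|q_s|^2\dif s$. By Jensen's inequality in time, $A^q_T<x$ implies $V\leq\Lambda(x)$, where in the three cases
$$
\Lambda(x)=\mu_0(x+C),\qquad\Lambda(x)=\mu_0(x+C)^{2/\beta},\qquad\Lambda(x)=\mu_0\Big(\ln^+\frac{x+C}{cT}\Big)^{2\lambda}.
$$
In case (c) we use that $w\mapsto\exp\big(((w\vee w_0)/\gamma^2)^{1/(2\lambda)}\big)$ is convex for large $w_0$; replacing $|q|^2$ by $|q|^2\vee w_0$ in (F3) only changes $h$.

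For $r>1$ and $r':=r/(r-1)$ we have $L^q_T=(L^{rq}_T)^{1/r}e^{(r-1)V}$ and $\E[L^{rq}_T]\leq1$. For $\eta\geq0$, H\"older's inequality gives
$$
\E^q[\eta]-\pi(q)\leq\E\big[L^q_T\,\eta\,\one_{\{V\leq\Lambda(\eta)\}}\big]\leq\E\big[\eta^{r'}e^{r\Lambda(\eta)}\big]^{1/r'}.
$$
So the right side bounds $\rho(\eta)$. Since $\mu>\mu_0$, the variable $(\xi^-)^{r'}e^{r\Lambda(p\xi^-)}$ is integrable when $r$ and $p$ are close to $1$. In case (c), where $2\lambda>1$, it is integrable for $r$ close to $1$ and every $p$. Dominated convergence gives $\rho(p\eta_n)\to0$.

{\bf A test function estimate.} In cases (d) and (e) let $f_0(a):=c\exp((a/\gamma)^{1/\lambda})$. In case (f) let $h:=0$, and let $f_0$ be $0$ on $[0,\gamma]$ and $+\infty$ beyond. Put $H(s):=\sup_{a\geq0}(\frac12sa^2-f_0(a))$. Let $x_0\geq1$, and suppose that $\varphi$ is continuous on $\T\times[x_0,\infty)$, smooth for $t>0$, and satisfies
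\begin{equation}\label{eq:test}
\varphi(0,x)\geq x,\qquad\text{and for }t>0:\quad\varphi_x>0,\quad\varphi_{xx}>0,\quad\varphi_t\geq\varphi_x\,H(\varphi_x/\varphi_{xx}).
\end{equation}
For bounded $\eta\geq0$, the process $X_t:=x_0+ht-U_t(-\eta)\geq x_0$ is bounded. By Proposition \ref{pro:bdd}, $\dif X_t=(h-g(t,Z_t))\dif t+Z_t\cdot\dif B_t$. Since $g(t,z)-h\leq\sup_a(a|z|-f_0(a))$, the drift of $\varphi(t,X_t)$ is at least
$$
\inf_{a\geq0}\Big(\varphi_t+\frac12\varphi_{xx}|Z_t|^2-\varphi_x\,a|Z_t|+\varphi_xf_0(a)\Big)\geq\varphi_t-\varphi_xH(\varphi_x/\varphi_{xx})\geq0 .
$$
So $\varphi(t,X_t)$ is a bounded submartingale on $(0,T]$, and by continuity on $\T$. Hence
\begin{equation}\label{eq:est}
\E\big[\varphi(t,x_0-U_t(-\eta))\big]\leq\E\big[\varphi(T,x_0+hT+\eta)\big],\quad t\in\T .
\end{equation}
At $t=0$, monotone convergence gives $\rho(\eta)\leq\E[\varphi(T,x_0+hT+\eta)]$ for all $\eta\geq0$.

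In each case we shall find such a $\varphi$ with $\varphi(T,x)\leq Cx\exp(\mu(\ln x)^\theta)$, where $\theta\leq1$ is the exponent of the class. Then, for all $p>0$ and $K\geq1$, convexity and dominated convergence give
$$
\limsup_{n\to\infty}\rho(p\eta_n)\leq\frac1K\limsup_{n\to\infty}\rho(Kp\eta_n)\leq\frac1K\varphi(T,x_0+hT),
$$
and $K\to\infty$ finishes the argument.

{\bf Case (d).} Here $H(s)\leq\frac{\gamma^2s}2\big(\ln\frac{\gamma^2s}{2c}-1\big)$. Define $m(t)\geq0$ by $m-\ln(1+m)=\gamma^2t/2$, so that $m'=\gamma^2(1+m)/(2m)$ and $m(T)=\mu_0$. Take $x_0=1$ and
$$
\varphi(t,x):=x\Big(\frac{\gamma^2x}{2c\,m(t)}\Big)^{m(t)}\quad(t>0),\qquad\varphi(0,x):=x .
$$
Then $\varphi_x=(1+m)\varphi/x$ and $\varphi_x/\varphi_{xx}=x/m$, and
$$
\varphi_xH(x/m)\leq\varphi\,m'\Big(\ln\frac{\gamma^2x}{2cm}-1\Big)=\varphi_t .
$$

{\bf Cases (e) and (f).} Let $\theta:=\lambda+\frac12$ in case (e) and $\theta:=\frac12$ in case (f). With $y:=\ln x$, take $\varphi(t,x):=x\exp(m(t)y^\theta+b(t))$, and put $w:=\theta my^{\theta-1}$. Then
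$$
\frac{\varphi_t}\varphi=m'y^\theta+b',\qquad\frac{x\varphi_x}\varphi=1+w,\qquad\frac{x^2\varphi_{xx}}\varphi=w\Big(1+w-\frac{1-\theta}y\Big).
$$

In case (e) we have $\mu^2>\gamma^2T/\theta$. Take $b:=0$ and $m(t):=\mu\sqrt{(t+\eps)/(T+\eps)}$, with $\eps>0$ so small that the constant $mm'$ exceeds $\gamma^2/(2\theta)$. For each $r>1$ and large $s$, the expression $\frac12sa^2-f_0(a)$ is negative when $a>\gamma(r\ln s)^\lambda$. So $H(s)\leq(1+o(1))\frac{\gamma^2}2s(\ln s)^{2\lambda}$ as $s\to\infty$. As $x\to\infty$, uniformly in $t$, we have $w\to0$, $\varphi_x/\varphi_{xx}\sim x/w$ and $\ln(x/w)\sim y$. Hence
$$
\frac{\varphi_x}\varphi H\Big(\frac{\varphi_x}{\varphi_{xx}}\Big)\leq(1+o(1))\frac{\gamma^2y^{2\lambda}}{2w}=(1+o(1))\frac{\gamma^2}{2\theta m}\,y^\theta,
$$
and \eqref{eq:test} holds for large $x_0$.

In case (f) we use a test function as in \cite{FH19,FHT23}. Here $H(s)=\gamma^2s/2$. Take $x_0:=e$, $m(t):=\gamma\sqrt{2t}$ and $b(t):=\gamma^2\int_0^t(1+m/2+1/m)\,\dif s$. Since $y\geq1$,
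$$
\frac{\varphi_x}\varphi H\Big(\frac{\varphi_x}{\varphi_{xx}}\Big)=\frac{\gamma^2}{2w}\,\frac{(1+w)^2}{1+w-\frac1{2y}}\leq\frac{\gamma^2}{2w}+\gamma^2\Big(1+w+\frac1{2yw}\Big)\leq m'\sqrt y+b'.
$$
This proves Assertion (i).\qed

We can now justify Remark \ref{rmk:1}(ii). Condition (F3) with $\lambda<\frac12$ implies (F3) with $\lambda=\frac12$ and arbitrarily small $\gamma$, after a change of $h$. Given $\xi\in L^p$, choose this $\gamma$ so that $1+m(T)\leq p$ in case (d). Then \eqref{eq:est} and monotone convergence give $U_t(-|\xi|)\in L^{1+m(t)}$ for $t>0$. It remains to note that $|U_t(\xi)|\leq-U_t(-|\xi|)$.

\subsection{Proof of Assertion (ii)}

In all the examples $\bar q=0$, so $g\geq0$.

{\bf Case (a).} This is the observation on infinite entropy made in \cite[Section 3]{DHR15}. Take $f(q)=|q|^2/(2\gamma)$ and $\xi=-\eta$, where $\eta\geq0$ and $\E[e^{\gamma\eta}]<+\infty=\E[\eta e^{\gamma\eta}]$. Let $\Q^*$ have density proportional to $e^{\gamma\eta}$. For $q\in\qcal(\xi,f)$, the number $\gamma J^q_0+\ln\E[e^{\gamma\eta}]$ is the relative entropy of $\Q^q$ with respect to $\Q^*$. Densities proportional to $e^{\gamma(\eta\wedge n)}$ show that its infimum is $0$. The infimum is not attained, because $\eta$ is not $\Q^*$-integrable.

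{\bf A reduction for cases (b)--(f).} It suffices to find $\eta\geq0$ in the class with $\rho(\eta)=+\infty$, and to put $\xi:=-\eta$. Then $U_0(\xi)=-\infty$ by Proposition \ref{pro:paste}(ii). A solution with $Y^+$ of class (D) would be nonpositive, since $Y$ is a local submartingale, and this contradicts \eqref{eq:super}.

In turn, with $\Psi$ as in \eqref{eq:Psi}, it suffices to find $\eta_n\geq0$ with
\begin{equation}\label{eq:goal}
\E[\Psi(\eta_n)]\to0\quad\text{and}\quad\rho(\eta_n)\to+\infty .
\end{equation}
Indeed, pass to a subsequence with $\sum_n\E[\Psi(\eta_n)]<+\infty$ and take $\eta:=\sup_n\eta_n$. The classes decrease in $\mu$, so in cases (b), (c) and (e) we work with $\mu=\mu_0$.

{\bf Case (b).} Take $f(q)=c|q|^\beta$ and fix $\nu\in(0,1)$ with $2\nu<\beta-2$. For large $a$ put $\eps:=a^{-2}$, $S:=T-\eps$ and $G:=(W_T-W_\eps)/S$. Choose $E\in\F_\eps$ with $\p(E)=a^{-2\nu}$, and let
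$$
\eta:=cS|G|^\beta\,\one_E\,\one_{\{|G-a|\leq a^\nu\}}.
$$
On $\{\eta>0\}$ we have $\mu_0\eta^{2/\beta}\leq TG^2/2\leq SG^2/2+2$. Since $G$ is centered Gaussian with variance $1/S$ and independent of $E$, it follows that $\E[\Psi(\eta)]\leq Ca^{-\nu}\to0$.

Take $q:=ae_1\one_E\one_{(\eps,T]}$. Under $\Q^q$ and given $E$, the variable $G-a$ has the law that $G$ has under $\p$. For $|x|\leq a$,
$$
\tfrac12\big((a+x)^\beta+(a-x)^\beta\big)\geq(a^2+x^2)^{\beta/2}\geq a^\beta+a^{\beta-2}x^2 .
$$
Therefore, as $a\to\infty$,
$$
\rho(\eta)\geq\E^q[\eta]-\pi(q)\geq cSa^{-2\nu}\Big(a^{\beta-2}\,\E\big[G^2\one_{\{|G|\leq a^\nu\}}\big]-a^\beta\,\p(|G|>a^\nu)\Big)\longrightarrow+\infty .
$$

{\bf A drift in several stages.} In cases (c)--(e) let $f_0(a):=c\exp((a/\gamma)^{1/\lambda})$ and $f(q):=(f_0(|q|)-h)^+$. We take $h\geq c$ so large that $f$ is convex; for $\lambda\leq1$, $h=c$ will do. Let $\bar\Phi$ be the standard Gaussian tail function. Given $v,a_1,\dots,a_m\geq0$ and $\Delta_1,\dots,\Delta_m>0$ with $t_0:=T-\sum_j\Delta_j>0$, put $t_j:=t_{j-1}+\Delta_j$. Choose $E_0\in\F_{t_0}$, whose probability can be prescribed, and define
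$$
E_j:=E_{j-1}\cap\big\{W_{t_j}-W_{t_{j-1}}\geq a_j\Delta_j+v\sqrt{\Delta_j}\big\},\qquad q:=\sum_{j=1}^ma_je_1\one_{E_{j-1}}\one_{(t_{j-1},t_j]}.
$$
Then
\begin{equation}\label{eq:st1}
\Q^q(E_j)=\p(E_0)\bar\Phi(v)^j,\qquad\pi(q)\leq\sum_{j=1}^m\Delta_jf_0(a_j)\,\Q^q(E_{j-1}).
\end{equation}
Since $\bar\Phi(v+u)\leq\bar\Phi(v)e^{-vu-u^2/2}$ for $u\geq0$, we also have
\begin{equation}\label{eq:st2}
\p(E_m)\leq e^{-\Gamma}\Q^q(E_m),\qquad\Gamma:=\sum_{j=1}^m\Big(va_j\sqrt{\Delta_j}+\frac12a_j^2\Delta_j\Big).
\end{equation}

{\bf Case (c).} First let $2cT<\bar\Phi(1)$. For large $x$ and $y:=\ln(1+x)$, take
$$
m=v=1,\quad a_1=\gamma y^\lambda,\quad\Delta_1=T-a_1^{-2},\quad\p(E_0)=y/x,\quad\eta=x\one_{E_1}.
$$
Since $f_0(a_1)\leq2cx$, \eqref{eq:st1} gives $\rho(\eta)\geq y(\bar\Phi(1)-2cT)\to+\infty$. Since $\mu_0y^{2\lambda}=a_1^2T/2$, \eqref{eq:st2} gives $\E[\Psi(\eta)]\leq y\exp(\frac12-\gamma y^\lambda\sqrt{\Delta_1})\to0$. This settles $\mu=\mu_0$. For any other $c$, multiply $f$ and the resulting endowment by a common constant. The utility remains $-\infty$, and the new endowment lies in the class for every $\mu<\mu_0$.

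{\bf Cases (d) and (e).} Put $\theta:=\lambda+\frac12$. For large $m$ choose
$$
\bar\Phi(v)=\p(E_0)=e^{-m},\qquad a_j=\gamma(jm)^\lambda,\qquad\eta=me^{m(m+1)}\one_{E_m}.
$$
Then $v=\sqrt{2m}\,(1+O(m^{-1}\ln m))$ and $f_0(a_j)\Q^q(E_{j-1})=c$. For any admissible choice of the $\Delta_j$, \eqref{eq:st1} and \eqref{eq:st2} give
\begin{equation}\label{eq:st3}
\rho(\eta)\geq m-cT,\qquad\E[\Psi(\eta)]\leq m\exp\big(\mu m^{2\theta}+O(m^{2\lambda})-\Gamma\big).
\end{equation}

In case (d), pick $\nu\in(\mu,\mu_0)$, put $r:=1+1/\nu$ and $s_j:=j/m$, and take
$$
\Delta_j:=\frac2{\gamma^2m}\,\frac{s_j}{(r-s_j)^2},\quad\text{so that}\quad a_j\sqrt{\Delta_j}=\sqrt{2m}\,\frac{s_j}{r-s_j}.
$$
As $m\to\infty$, the Riemann sums converge:
$$
\sum_j\Delta_j\to\frac2{\gamma^2}\big(\nu-\ln(1+\nu)\big)<T,\qquad\frac\Gamma{m^2}\to\int_0^1\Big(\frac{2s}{r-s}+\frac{s^2}{(r-s)^2}\Big)\dif s=\nu>\mu .
$$
So the choice is admissible for large $m$, and \eqref{eq:st3} yields \eqref{eq:goal}.

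In case (e), put $S:=\sum_ja_j^2\geq\gamma^2m^{4\lambda+1}/(1+2\lambda)$ and take $\Delta_j:=(1-\frac1m)Ta_j^2/S$. Then
$$
\sum_jva_j\sqrt{\Delta_j}=v\sqrt{(1-\tfrac1m)TS}\geq\mu_0m^{2\theta}-O(m^{2\lambda}\ln m).
$$
By the Cauchy--Schwarz inequality, $\sum_ja_j^2\Delta_j\geq(1-\frac1m)TS/m\geq m^{4\lambda}/C$. This term dominates the errors, so \eqref{eq:st3} with $\mu=\mu_0$ yields \eqref{eq:goal}.

{\bf Case (f).} A counterexample for $\mu<\mu_0$ was given in \cite{HT}. We show that in fact every law outside the critical class gives one. Let $f$ be $0$ for $|q|\leq\gamma$ and $+\infty$ elsewhere. Any law on $[0,\infty)$ is that of $\eta=u(W_T)$ for some nondecreasing $u\geq0$. Suppose that $\rho(\eta)<+\infty$. The drifts $0$ and $\gamma e_1$ give $\E[\eta(1+e^{\gamma W_T})]<+\infty$. From $u(x)\p(W_T\geq x)\leq\E[\eta]$ we get $\sqrt{2T\ln(1+u(x))}\leq x^++C$. Hence $\eta\in L\exp[\mu_0(\ln L)^{1/2}]$. It remains to choose a law that lies in the class for $\mu$ but not for $\mu_0$.\qed

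\section{Proof of Theorem \ref{thm:3}}

We write $V:=-Y$, so that the BSDE becomes $\dif V_t=-g(t,Z_t)\,\dif t+Z_t\cdot\dif B_t$. For the two counterexamples put $t_k:=T(1-2^{-k})$, let $a_t:=2^k$ on $(t_{k-1},t_k]$ for $k\geq1$, and define for $t<T$
$$
M_t:=\int_0^ta_u\,\dif W_u,\qquad s_t:=\int_0^ta_u^2\,\dif u .
$$
Then $T2^k\leq s_t+2T\leq T2^{k+1}$ on $[t_{k-1},t_k]$, and $M$ is a Brownian motion run with the clock $s$. The generator \eqref{eq:g0} is affine in $z_1$ between $\frac34a_t$ and $a_t$:
\begin{equation}\label{eq:flat}
g(z)=\Big(\frac12-\vartheta\Big)a_t^2\quad\text{if }z_1=(1-\vartheta)a_t\text{ and }0\leq\vartheta\leq\frac14 .
\end{equation}

\subsection{Proof of Assertion (i)}

Let $\tau:=\inf\{t<T:M_t=s_t-1\}$. Then $s_\tau$ is the time at which a Brownian motion with drift $-1$ first reaches $-1$. So $\tau<T$ a.s., and $s_\tau$ has density $(2\pi x^3)^{-1/2}e^{-(1-x)^2/(2x)}$ on $(0,\infty)$. In particular $\E[e^{s_\tau/2}]=e$. Put $\xi:=1-s_\tau/2$ and
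$$
V_t:=M_{t\wedge\tau}-\frac12s_{t\wedge\tau},\qquad V'_t:=\frac34M_{t\wedge\tau}-\frac14s_{t\wedge\tau}-\frac14 .
$$
Both processes end at $-\xi$. By \eqref{eq:flat} they give solutions, with $Z=ae_1\one_{(0,\tau]}$ and $Z'=\frac34Z$. They differ at time $0$.

The positive local martingale $e^V$ satisfies $\E[e^{V_T}]=1=e^{V_0}$, so it is a uniformly integrable martingale. Since $V-V'=\frac14(M-s+1)_{\cdot\wedge\tau}\geq0$, the process $e^{V'}$ is also of class (D). Finally, $V$ and $V'$ are of class (D) because $\E[s_\tau]<+\infty$.\qed

\subsection{Proof of Assertion (ii)}

Since $\psi$ is subadditive, we may shift $Y$ by a constant so that $V\geq0$. Replacing $\psi(x)$ by $\psi(x)\wedge\frac x2$ preserves the divergence of the integral, so we may assume $\psi(x)\leq x/2$. By \eqref{eq:super} and Proposition \ref{pro:paste}(ii), $Y\leq U(\xi)$ and $U_0(\xi)=-\rho(V_T)$ is finite.

Take $q\in\pcal$ with $\delta^q=0$, as in Step 2 of Section \ref{sec:ii}. Put $\sigma_x:=T\wedge\inf\{t:V_t\geq x\}$. For $K>V_0$ let $q^K:=q\otimes_{\sigma_K}\bar q$ and $V^*:=\sup_{t\leq\sigma_K}V_t$. Theorem \ref{thm:1}(ii), applied to the bounded solution stopped at $\sigma_K$, gives $q^K\in\qcal_f$ and
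\begin{equation}\label{eq:VK}
V_0=\E^{q^K}[V_{\sigma_K}]-\pi(q^K).
\end{equation}
By \eqref{eq:dini}, $\p(\sup_tV_t\geq x)\leq Ce^{-x}$. The variable $X:=V_{\sigma_K}+\frac12\psi(V^*)$ is at most $V_{\sigma_K}+\psi(V_{\sigma_K})$ when $V_{\sigma_K}\geq V^*/2$, and at most $\frac34V^*$ otherwise. So $\E[e^X]\leq C$, uniformly in $K$. The entropy inequality and (F1) give
$$
\E^{q^K}[X]\leq\ln\E[e^X]+\E\big[L_T^{q^K}\ln L_T^{q^K}\big]\leq C+\pi(q^K).
$$
With \eqref{eq:VK}, this yields $\E^{q^K}[\psi(V^*)]\leq C$.

The number $u(x):=\Q^{q^K}(\sigma_x<T)$ does not depend on $K\geq x$. Letting $K\to\infty$, we obtain $\int_1^\infty\psi'(x)u(x)\,\dif x<+\infty$. By Fubini's theorem, the assumption on $\psi$ means that $\int_1^\infty\psi'(x)x^{-1}\dif x=+\infty$. Therefore $\liminf_{K\to\infty}Ku(K)=0$. Since $V_{\sigma_K}\leq V_T+K\one_{\{\sigma_K<T\}}$, identity \eqref{eq:VK} gives $V_0\leq\rho(V_T)+Ku(K)$. We conclude that $Y_0=U_0(\xi)$.

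Finally, let $(Y',Z')$ be the solution with $Y'=U(\xi)$, and take $q'\in\pcal$ with $q'_t\in\partial g(t,Z'_t)$. By \eqref{eq:basic}, $L^{q'}(Y'-Y)$ is a nonnegative local supermartingale. It starts from $0$, so it vanishes.\qed

\subsection{Proof of Assertion (iii)}

Let $\tilde W$ be the second coordinate of $B$, and let $\kappa:=\min\{k\geq1:\tilde W_{t_k}<\tilde W_{t_{k-1}}\}$, so that $\p(\kappa=k)=2^{-k}$. The assumption on $\psi$ means that $\sum_k2^{-k}\psi(T2^{k+1})<+\infty$; in particular $\psi(x)=o(x)$. Define
$$
N_t:=\E[\psi(T2^{\kappa+1})\,|\,\F_t],\qquad D_t:=2^k\,\p(\kappa>k\,|\,\F_t)\quad\text{for }t\in[t_{k-1},t_k].
$$
These are continuous martingales on $[0,T)$, driven by $\tilde W$ alone. We have $D_0=1$, $D_{t_\kappa}=0$ and $0\leq D_t\leq(s_t+2T)/T$. If $t_{k-1}<t\leq t_k$ and $t\leq t_\kappa$, then
$$
\psi(s_t)\leq N_t\leq\sum_{j\geq k}2^{k-j}\psi(T2^{j+1})=o(2^k).
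$$
Hence $\psi(s)\leq N\leq s/8+C$ on $[0,t_\kappa]$.

Fix a smooth nondecreasing function $\chi$ on $\R$, equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[0,\infty)$. Put $C_0:=\frac12\sup|\chi''|$, choose $r_0>C_0\vee2T$, and set
$$
r_t:=r_0+s_t,\quad w_t:=M_t-s_t,\quad\tau:=t_\kappa\wedge\inf\{t:w_t=-r_t/4\},\quad V:=\Big(M-\frac s2-N\Big)_{\cdot\wedge\tau}.
$$
Note that $\tau<T$. Since $g$ depends only on $z_1$, the process $Y:=-V$ gives a solution with terminal value $\xi:=-V_T$.

{\bf Step 1.} {\it $Y$ satisfies \eqref{eq:dini}.} On $[0,\tau]$ we have $V=w+s/2-N\geq s/8-C$, so $Y$ is bounded above. By subadditivity,
$$
\psi(V^+)\leq\psi(s)+\psi\big((M-3s/2)^+\big)\leq N+C+(M-3s/2)^+ .
$$
Thus $\exp(V^++\psi(V^+))\leq C(e^{M-s/2}+e^{2M-2s})$ on $[0,\tau]$. Both exponentials are positive supermartingales, and \eqref{eq:dini} follows.

{\bf Step 2.} {\it $U_0(\xi)>Y_0$.} Let $u_t:=\chi(w_t/r_t)-C_0/r_t$. By It\^o's formula,
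$$
\dif u_t=\frac{\chi'}{r_t}\,\dif w_t+\frac{-w_t\chi'+\frac12\chi''+C_0}{r_t^2}\,\dif s_t ,
$$
where the derivatives are taken at $w_t/r_t$. The last coefficient is nonnegative, because $\chi'$ vanishes on $[0,\infty)$. Choose $\eps\in(0,T/8]$ so small that $\vartheta:=\eps D\chi'/r\leq\frac14$, and put $V':=V-\eps(Du)_{\cdot\wedge\tau}$. Since $D$ and $u$ have zero covariation, on $[0,\tau]$ we have
$$
\dif V'_t=(1-\vartheta_t)\,\dif M_t-\Big(\frac12-\vartheta_t\Big)\dif s_t+\zeta_t\,\dif\tilde W_t-\dif I_t
$$
for some integrand $\zeta$ and some nondecreasing process $I$. By \eqref{eq:flat}, this reads $\dif V'=-g(Z')\,\dif t+Z'\cdot\dif B-\dif I$ for a suitable $Z'$.

The process $V'$ is bounded below, since $\eps Du\leq(s+2T)/8$. Also $V'_T\geq-\xi$, since $D_\tau u_\tau\leq0$, and $V'_0=V_0-\eps(1-C_0/r_0)<V_0$. As in the derivation of \eqref{eq:super}, $V'-A^q$ is a $\Q^q$-supermartingale for every $q\in\qcal_f$. Hence $U_0(\xi)\geq-V'_0>Y_0$.

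{\bf Step 3.} {\it Conclusion.} The drift $0$ is admissible, so $U_0(\xi)$ is finite. By Theorem \ref{thm:1}(i), $U(\xi)$ is the value process of a second solution. It is bounded above because $\xi$ is, and $U(\xi)\geq Y$ by \eqref{eq:super} after a shift. So it satisfies \eqref{eq:dini} as well.\qed

\end{document}
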